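\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ll}{L^1_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The central limit problem for repeated differentiation]{The central limit problem for repeated differentiation of polynomials with complex roots}
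\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limit laws of the differentiation flow of random polynomials as the proportion of derivatives tends to one, assuming neither real roots nor rotational symmetry. The non-degenerate limits form two infinite-dimensional families. The first is indexed by homogeneous subharmonic functions and contains the free stable laws. The second consists of envelopes of Szeg\H{o} curves. We give a necessary and sufficient condition for convergence to each law. In particular, every non-degenerate, compactly supported root distribution is attracted to a semicircle law on a line, to a star-shaped Fuss--Catalan law, or to a law determined by the shape of its support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free convolution powers $\mu^{\boxplus k}$ of a probability measure on $\R$ with finite, nonzero variance approach the semicircle law once they are centered and rescaled. Without a variance, other limits appear. These are the free stable laws of Bercovici and Voiculescu \cite{BV}, whose domains of attraction were found by Bercovici and Pata \cite{BP}.

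These results can be read as statements about polynomials. The \textbf{empirical root distribution} of a polynomial is the uniform probability measure on its roots, counted with multiplicity. Suppose $P_n$ has $n$ independent and identically distributed (iid) roots with a compactly supported law $\mu$ on $\R$, and $n/d\to k>1$. Then the empirical root distribution of the $(n-d)$-th derivative of $P_n(z/k)$ converges to $\mu^{\boxplus k}$ \cite{St,HK,AGP}. The limit $k\to\infty$ thus describes what is left when almost all the roots have been differentiated away.

Campbell, O'Rourke and Renfrew \cite{COR} carried this picture into the plane for rotationally invariant $\mu$. They related differentiation to sums of free $R$-diagonal elements, found a one-parameter family of stable laws, and gave sufficient conditions for convergence to them. Both the real and the radial theory rest on a reduction to one real variable.

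Our aim is to solve the central limit problem with no such reduction: to find every possible limit, and every root distribution attracted to it. New laws appear even for bounded roots. For $m\ge2$, let $\sigma_m$ be the law of $\epsilon Y^{1/m}$, where $\epsilon$ is a uniform $m$-th root of unity and $Y\geq0$ is independent with the Fuss--Catalan moments $\E Y^j=\frac1{(m-1)j+1}\binom{mj}{j}$. Thus $\sigma_2$ is the semicircle law, and $\sigma_m$ lives on a star with $m$ arms. Next, let
\[ S:=\{y\in\C: |y|\le1,\ |ye^{1-y}|\le1\} \]
be the region bounded by the Szeg\H{o} curve, and for $a\ne0$ put
\begin{equation}\label{eq:ua}
u_a(z):=\begin{cases}\Re(z/a)-1+\log|a|,& z\in aS,\\ \log|z|,& z\notin aS.\end{cases}
\end{equation}
This is the logarithmic potential of Szeg\H{o}'s limit law \cite{Sz} for the zeros of $\sum_{j\le n}(nz/a)^j/j!$.

\begin{theorem}\label{thm:intro}
Let $\mu$ be a compactly supported probability measure on $\C$ with mean zero. Assume that, for some $C,\delta>0$, every disk of radius $r$ has mass at most $Cr^\delta$. Let $P_n$ have $n$ iid roots with law $\mu$, let $d=d_n$ satisfy $d/n\to0$ and $d/\sqrt{n\log n}\to\infty$, and put $k=n/d$. Write $M_j=\int x^j\,d\mu(x)$. The following limits hold weakly in probability.
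\begin{enumerate}[(1)]
\item If $M_m$ is the first nonzero term among $M_2,M_3,\dots$, then the roots of the $(n-d)$-th derivative of $P_n(z/k)$, divided by $(kM_m)^{1/m}$, have limiting distribution $\sigma_m$.
\item If $M_j=0$ for all $j\geq1$, then the roots of the $(n-d)$-th derivative of $P_n(z/k)$ have a limiting distribution, whose logarithmic potential is
\[ \max\{u_a(z): a\in\supp\mu,\ a\ne0\}. \]
\end{enumerate}
\end{theorem}

So if $M_2\neq0$, the roots collapse onto a line. In case (2), the limit remembers only the support of $\mu$.

Theorem \ref{thm:intro} comes from our main result, Theorem \ref{thm:main}. To each $\mu$ with a finite logarithmic moment we attach a differentiation flow $\mu^{[k]}$, $k>1$, which equals $\mu^{\boxplus k}$ when $\mu$ is carried by $\R$. Theorem \ref{thm:main} says that if affine images of $\mu^{[k]}$ converge to a law other than a point mass, then that law is of one of two kinds.
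\begin{itemize}
\item It is a transform $\nu_V$ of a subharmonic function $V$ which is homogeneous, of some order $\rho\in(0,\infty)$, along rays or logarithmic spirals.
\item It is a translate of the law with potential $\max_{a\in K}u_a$, for a compact set $K$.
\end{itemize}
All of these laws occur, and convergence to each is characterized by the behavior of the potential of $\mu$.

The paper is organized as follows. Sections \ref{sec:pot} and \ref{sec:poly} contain background on potential theory and on random polynomials, including the definition of the flow. In Section \ref{sec:limits} we describe the limit laws and prove the main theorem. Section \ref{sec:ex} gives explicit criteria and examples, and proves Theorem \ref{thm:intro}. The appendix proves that the flow describes the roots of random polynomials.

\section{Potential theory background}\label{sec:pot}

\subsection{Logarithmic potentials}
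We write $\D_r$ for the open disk of radius $r$ about $0$, $\D=\D_1$, and $\Ch$ for the Riemann sphere. An \textbf{affine function} is one of the form $L+\Re(b\omega)$. If $X$ has law $\mu$ and $\alpha\ne0$, the law of $\alpha X+\beta$ is denoted $\alpha\mu+\beta$ and called an \textbf{affine image} of $\mu$. A law is \textbf{non-degenerate} if it is not a point mass.

Let $\cP$ be the set of probability measures on $\C$ with $\int\log^+|x|\,d\mu<\infty$. For $\mu\in\cP$ put
\[ U_\mu(z):=\int\log|z-x|\,d\mu(x),\qquad W_\mu(\omega):=\int\log|1-x\omega|\,d\mu(x). \]
Then $W_\mu(\omega)=U_\mu(1/\omega)+\log|\omega|$ is subharmonic on $\C$, vanishes at $0$, and satisfies
\begin{equation}\label{eq:Waff}
W_{\alpha\mu+\beta}(\omega)=\log|1-\beta\omega|+W_\mu\Big(\frac{\alpha\omega}{1-\beta\omega}\Big).
\end{equation}

For any probability measure $\eta$ on $\Ch$, we define $W_\eta$ up to an additive constant using the kernel $\log|1-x\omega|-\log^+|x|$, read as $\log|\omega|$ at $x=\infty$. This kernel is continuous from $\Ch$ to $\Ll(\C)$. The Riesz measure $\frac1{2\pi}\Delta W_\eta$ is the image of $\eta$ under $x\mapsto1/x$, restricted to $\C$. In particular, its mass at $0$ is $\eta(\{\infty\})$. By compactness, $\eta_j\to\eta$ weakly on $\Ch$ if and only if $W_{\eta_j}\to W_\eta$ in $\Ll$ \textbf{modulo constants}, that is, after subtracting suitable constants. Convergence away from the origin is enough.

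\subsection{Limits of subharmonic functions}
We use the following standard facts; see \cite[Chapter III]{Ho2}. Subharmonic functions belong to $W^{1,1}_{\mathrm{loc}}$. A sequence of them that is locally bounded above on a domain either tends to $-\infty$ or has a subsequence converging in $\Ll$. If $v_j\to v$ in $\Ll$, then the Riesz measures converge vaguely, and Hartogs' lemma gives $\limsup\max_E(v_j-f)\le\max_E(v-f)$ for $E$ compact and $f$ continuous. The function
\[ B_v(r):=\max_{|\omega|\le r}v(\omega) \]
is convex in $\log r$, and its limiting slope as $r\to0$ is the Riesz mass of $v$ at $0$. If $v_j\to v$ near $\overline{\D}_r$, then $B_{v_j}(r)\to B_v(r)$.

A sequence $v_j$ \textbf{explodes} at $p$ if its supremum over each neighborhood of $p$ tends to $+\infty$.

\begin{definition}
Let $v_j$ be subharmonic on $\C$, and let $V$ be subharmonic on a domain $\Omega\subset\C$ containing $0$. We write $v_j\to(V,\Omega)$ if, for some constants $L_j$, the sequence $v_j-L_j$ converges to $V$ in $\Ll(\Omega)$ and explodes at every point of $\partial\Omega$. The case $\Omega=\C$ is allowed.
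\end{definition}

If $v_j-L_j$ is bounded in $L^1$ of a disk about $0$, then a subsequence converges in this sense. Indeed, pass to a subsequence along which the supremum over each rational disk is bounded above or tends to $+\infty$. The points of explosion form a closed set, and we take for $\Omega$ the component of its complement containing $0$. By \eqref{eq:Waff}, if $k_j\to\infty$, $\alpha_j\to\alpha\ne0$ and $k_j\beta_j\to\beta$, then
\begin{equation}\label{eq:shift}
k_jW_{m_j}\to(V,\Omega)\quad\Longrightarrow\quad k_jW_{\alpha_jm_j+\beta_j}\to\big(V(\alpha\omega)-\Re(\beta\omega),\ \alpha^{-1}\Omega\big).
\end{equation}

\subsection{Convergence of types}

\begin{lemma}\label{lem:types}
Let $\nu_j\to\nu$ weakly on $\C$, where every atom of $\nu$ has mass at most $p<1$. Suppose $\alpha_j\nu_j+\beta_j\to\eta$ weakly on $\Ch$, where $\eta$ is non-degenerate and $\eta(\{\infty\})<1-p$. Then along a subsequence $\alpha_j\to\alpha\ne0$ and $\beta_j\to\beta\in\C$, and $\eta=\alpha\nu+\beta$.
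\end{lemma}
\begin{proof}
If $\alpha_j\to\infty$, the preimages of a fixed disk have radii tending to $0$, so $\eta(\C)\le p$. If $\alpha_j\to0$, or if $\alpha_j$ is bounded and $\beta_j\to\infty$, then $\eta$ is a point mass.
\end{proof}

\begin{lemma}\label{lem:affine}
If $\lambda_j\to\infty$ and $\lambda_j\log|1-\beta_j\omega|$ converges modulo constants on a domain containing $0$, then the limit is affine.
\end{lemma}
\begin{proof}
The Riesz masses near $0$ are bounded, so the functions are eventually harmonic on a fixed disk about $0$. Their gradients at $0$ then converge. Hence $\lambda_j\beta_j$ converges and $\lambda_j\beta_j^2\to0$.
\end{proof}

\begin{lemma}\label{lem:Vtypes}
Let $\lambda_j\to\infty$, let $m_j$ be probability measures on $\C$, and let $m_j'=\alpha_jm_j+\beta_j$. Suppose $\lambda_jW_{m_j}\to V$ and $\lambda_jW_{m'_j}\to V'$ in $\Ll(\C)$ modulo constants, where $V,V'$ are not affine and have no Riesz mass at $0$. Then along a subsequence $\alpha_j\to\alpha\neq0$, and $V'(\omega)-V(\alpha\omega)$ is affine.
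\end{lemma}
\begin{proof}
We first note that if $v_j\to V$ and $\alpha_j\to0$, then
\begin{equation}\label{eq:zoom}
v_j(\alpha_j\omega)\to0\quad\text{in }\Ll(\C)\text{ modulo constants}.
\end{equation}
Indeed, $B_V(2r)-B_V(r)\to0$ as $r\to0$. By convexity, $B_{v_j}(R|\alpha_j|)-B_{v_j}(|\alpha_j|)\to0$ for each $R>1$. So every limit point of $v_j(\alpha_j\omega)-B_{v_j}(|\alpha_j|)$ is nonpositive and attains the value $0$, and hence vanishes.

By symmetry we may assume $\alpha_j\to\alpha$ with $|\alpha|\le1$. Both $m_j$ and $m_j'$ tend to $\delta_0$, so $\beta_j\to0$. Multiply \eqref{eq:Waff} by $\lambda_j$. Modulo constants, the last term tends to $V(\alpha\omega)$ if $\alpha\ne0$, and to $0$ if $\alpha=0$. The term $\lambda_j\log|1-\beta_j\omega|$ then has a limit, which is affine by Lemma \ref{lem:affine}. Since $V'$ is not affine, $\alpha\ne0$.
\end{proof}

\section{Random polynomial theory background}\label{sec:poly}

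\subsection{A fixed proportion of derivatives}
Kabluchko and Zaporozhets \cite{KZ} found the limiting root distributions of polynomials with independent coefficients, and Feng and Yao \cite{FY} did the same for their derivatives. These limits are rotationally invariant. Their evolution is described in \cite{OS,HK,COR,HHJK}. O'Rourke \cite{OR} and Jalowy \cite{Ja} recently proved that iid rotationally invariant roots follow the same evolution.

Without symmetry, Mart\'inez-Finkelshtein and Rakhmanov \cite{MR} determined the Cauchy transform of the limit near infinity. B{\o}gvad, H\"agg and Shapiro \cite{BHS} treated powers of a fixed polynomial by the saddle point method. Hall and Vu \cite{HV} describe the roots under the heat flow by a minimum--maximum over contours. They report that a preprint of Chandler \cite{Ch} applies a similar method to repeated differentiation. Formula \eqref{eq:flow} below is of this type, and we claim no novelty for its use with a fixed proportion of derivatives.

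\subsection{A proportion tending to one}
For real roots, Hoskins and Steinerberger \cite{HS} showed that the last few derivatives resemble Hermite polynomials. Campbell \cite{Ca} identified the possible limits as Appell polynomials and related them to free infinite divisibility; see also \cite{CJ}.

For complex roots, Feng and Yao \cite{FY} treated the Kac and elliptic polynomials, and asked when the last $o(n)$ roots can be rescaled to have a non-degenerate limit. In \cite{COR} this is answered for a family of elliptic polynomials, and the limit of the radial flow is found for compactly supported and for regularly varying radial laws. For iid complex roots, the regime is raised but not treated in \cite{OR}.

\subsection{The differentiation flow}
Estimating Cauchy's formula for $P^{(n-d)}$ on the best possible contour leads to the following.

\begin{proposition}\label{prop:flow}
For $\mu\in\cP$ and real $k>1$, there is a unique $\mu^{[k]}\in\cP$ with
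\begin{equation}\label{eq:flow}
U_{\mu^{[k]}}(z)=\inf_D\ \max_{w\in\partial D}\Big\{kU_\mu(w)-(k-1)\log\Big|\frac{kw-z}{k-1}\Big|\Big\},
\end{equation}
where $D$ runs over the bounded open sets containing $z/k$.
\end{proposition}

We call $(\mu^{[k]})_{k>1}$ the \textbf{differentiation flow} of $\mu$. It satisfies $(\alpha\mu+\beta)^{[k]}=\alpha\mu^{[k]}+k\beta$ and $\delta_0^{[k]}=\delta_0$. For $v$ subharmonic on a domain $\Omega\ni0$, define
\[ \cM_\Omega(v):=\inf_G\ \max_{\omega\in\partial G}\{v(\omega)-\log|\omega|\}, \]
where $G$ runs over the open sets with $0\in G\Subset\Omega$. We write $\cM=\cM_\C$. The substitution $w=z/k+1/\omega$ turns \eqref{eq:flow} into
\begin{equation}\label{eq:flowM}
U_{\mu^{[k]}}(z)=\cM(kW_{\mu-z/k})+(k-1)\log(1-1/k).
\end{equation}

Call $\mu$ \textbf{regular} if, for some $C,\delta>0$, every spherical disk of radius $r$ in $\Ch$ has mass at most $Cr^\delta$. Equivalently, $U_\mu(w)-\frac12\log(1+|w|^2)$ extends to a H\"older function on $\Ch$. For regular $\mu$ we consider two models, each with an error scale $\eps_n$.
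\begin{enumerate}[(a)]
\item \emph{Independent coefficients.} $P_n$ has iid standard complex Gaussian coefficients in an orthonormal basis of the polynomials of degree at most $n$, for the weight $e^{-2nU_\mu(w)}(1+|w|^2)^{-2}$ (compare \cite{BS}). Here $\eps_n=\log n$. For rotationally invariant $\mu$, the basis can be taken to consist of monomials.
\item \emph{Independent roots.} $P_n$ is monic with $n$ iid roots of law $\mu$. Here $\eps_n=\sqrt{n\log n}$.
\end{enumerate}

\begin{theorem}\label{thm:poly}
Let $\mu$ be regular and let $P_n$ be as in (a) or (b). Let $1\le d_n<n$ and $k_n=n/d_n$, and let $\widehat\mu_n$ be the empirical root distribution of the $(n-d_n)$-th derivative of $P_n(z/k_n)$.
\begin{enumerate}[(1)]
\item If $k_n\to k\in(1,\infty)$, then $\widehat\mu_n\to\mu^{[k]}$ weakly in probability.
\item If $k_n\to\infty$, $d_n/\eps_n\to\infty$, and $\alpha_n\mu^{[k_n]}+\beta_n$ converges weakly to a non-degenerate law $\nu$ on $\C$, then $\alpha_n\widehat\mu_n+\beta_n\to\nu$ weakly in probability.
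\end{enumerate}
\end{theorem}

Both results are proved in Appendix \ref{sec:app}, which is independent of Sections \ref{sec:limits} and \ref{sec:ex}. By part (2), each limit theorem for the flow of a regular measure is also a limit theorem in the regime of Feng and Yao.

\section{The limits of the differentiation flow}\label{sec:limits}

\subsection{Homogeneous subharmonic functions}

\begin{definition}
Let $\cV$ be the set of subharmonic functions $V$ on $\C$ which are not affine and for which there is $\gamma\in\C$, with $\Re\gamma>0$, such that
\begin{equation}\label{eq:hom}
V(e^{\gamma s}\omega)-e^sV(\omega)\quad\text{is affine for every }s\in\R.
\end{equation}
For $V\in\cV$, let $\nu_V$ be the Riesz measure of $z\mapsto\cM\big(V+\Re(z\omega)\big)$.
\end{definition}

We will see that $\nu_V$ is a probability measure. A change of variable gives
\begin{equation}\label{eq:nuaff}
\nu_{V(\alpha\omega)-\Re(\beta\omega)}=\alpha\nu_V+\beta.
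\end{equation}

The class $\cV$ is explicit. Write $\gamma=(1+i\kappa)/\rho$, and call $\rho$ the \textbf{order} of $V$. Applying \eqref{eq:hom} twice, in both orders, shows that the affine function there equals $L(e^s-1)+(e^{\gamma s}-e^s$ times $b\omega$, real part taken$)$ when $\gamma\ne1$, and $L(e^s-1)+se^s\Re(b\omega)$ when $\gamma=1$, for some $L\in\R$ and $b\in\C$. So, after subtracting an affine function,
\begin{equation}\label{eq:normal}
V(re^{i\theta})=\begin{cases}r^\rho h(\theta-\kappa\log r),&\gamma\ne1,\\ rh(\theta)+r\log r\,\Re(be^{i\theta}),&\gamma=1,\end{cases}
\end{equation}
with $h$ periodic. Subharmonicity means, respectively,
\[ (1+\kappa^2)h''-2\rho\kappa h'+\rho^2h\ge0\qquad\text{or}\qquad h''+h+2\Re(be^{i\theta})\ge0. \]
In particular $h$ is Lipschitz and $V$ is continuous. When $\kappa=0$ in the first case, $h$ is a Phragm\'en--Lindel\"of indicator of order $\rho$ \cite{Le}. Rescaling a subharmonic function to obtain such limits is also the basis of Azarin's theory of limit sets \cite{Az}.

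\subsection{Szeg\H{o} sets}
Put
\[ \psi(y):=\Re y-1-\log|y|. \]
Then $S=\{|y|\le1:\psi(y)\ge0\}$ and $\psi=0$ on $\partial S$. On the unit circle $\psi\le0$, with equality only at $1$. On $(0,\infty)$ we have $\psi\ge0$, again with equality only at $1$.

If $y=1-x+it\in S$, then $x\geq0$ and $(1-x)^2+t^2\le e^{-2x}\le1-2x+2x^2$, so $|t|\le x$. Hence
\begin{equation}\label{eq:super}
\psi(yy')-\psi(y)-\psi(y')=\Re\big[(1-y)(1-y')\big]\ge0\qquad(y,y'\in S).
\end{equation}
It follows that $S\cdot S=S$, that $S$ is star-shaped and is the closure of its interior, and that $u_{ay}\le u_a$ for $y\in S\setminus\{0\}$.

\begin{definition}
A \textbf{Szeg\H{o} set} is a nonempty compact set $K\neq\{0\}$ with $K\cdot S=K$. Let $\nu_K$ be the probability measure with potential
\[ U_K:=\max_{a\in K\setminus\{0\}}u_a, \]
and let $\Omega_K:=\{0\}\cup\{\omega\neq0:1/\omega\notin K\}$. A point $a\in K\setminus\{0\}$ is \textbf{extreme} if $a\notin bS$ for all $b\in K\setminus\{a\}$.
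\end{definition}

Every nonzero $z\in K$ lies in $aS$ for an extreme $a$: choose such an $a\in K$ of largest modulus. The function $U_K$ is continuous and subharmonic. It equals $\log|z|$ off $K$ and exceeds $\log|z|$ on the interior of $K$, which is dense in $K$. So $\nu_K$ is non-degenerate, has mean zero, and determines $K$. For finite unions of sets $aS$, configurations of Szeg\H{o} curves of this kind were found by Boyer and Goh \cite{BG} as zero attractors of Appell polynomials.

\subsection{The classification}
Normalizing $\mu^{[k]}$ by an affine map is the same as normalizing $\mu$, and we state the result in the latter form.

\begin{theorem}\label{thm:main}
Let $\mu\in\cP$, let $\mu_k$ ($k>1$) be affine images of $\mu$, and let $\nu$ be a non-degenerate probability measure on $\C$. Then $\mu_k^{[k]}\to\nu$ weakly as $k\to\infty$ if and only if one of the following holds.
\begin{enumerate}[(I)]
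\item $\nu=\nu_V$ for some $V\in\cV$, and $kW_{\mu_k}\to V$ in $\Ll(\C)$ modulo constants.
\item $\nu=\nu_K+b$ for some Szeg\H{o} set $K$ and $b\in\C$, and there are constants $L_k$ such that $kW_{\mu_k-b/k}-L_k$ tends to $0$ in $\Ll(\Omega_K)$ and explodes at $1/a$ for every extreme point $a$ of $K$.
\end{enumerate}
Every $\nu_V$ and every $\nu_K+b$ is a non-degenerate probability measure and occurs as such a limit. These laws are all different, except that adding a constant to $V$ does not change $\nu_V$.
\end{theorem}

The usual route to such a theorem is through the semigroup property and a transform that linearizes the flow. We have neither. Instead, we show that $\cM$ is continuous, even when the functions explode. We then show that a limit of $kW_{\mu_k}$ can be recovered from the flow at the earlier times $ck$, as $c\to0$.

\begin{lemma}\label{lem:cont}
Let $v_j$ be subharmonic on $\C$, with $v_j\to(v,\Omega)$ and constants $L_j=0$. Suppose $v$ has Riesz mass less than $1$ at $0$. If $\Omega=\C$, suppose also that $\lim_{r\to\infty}B_v(r)/\log r>1$. Then $\cM(v_j)\to\cM_\Omega(v)$, and the limit is finite.
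\end{lemma}
\begin{proof}
Hartogs' lemma gives $\limsup\cM(v_j)\le\cM_\Omega(v)<\infty$.

Write $B_j=B_{v_j}$, viewed as a convex function of $\log r$. For large $j$, it has a chord of slope at most $1-\eps$ between two fixed small radii. It also has a chord of slope at least $1+\eps$ from a fixed small radius to a fixed large one; when $\Omega\ne\C$ this follows from the explosion. By convexity,
\begin{equation}\label{eq:coercive}
B_j(r)-\log r\ge\eps|\log r|-C\qquad(r>0).
\end{equation}

Suppose $\cM(v_j)<c$ along a subsequence. Choose $G_j$ with $v_j-\log|\omega|<c$ on $\partial G_j$. Taking the component of $0$ and filling in its holes, we may assume $G_j$ is simply connected. Let $f_j:\D\to G_j$ be a conformal bijection with $f_j(0)=0$. The maximum principle gives
\begin{equation}\label{eq:conf}
v_j(f_j(\zeta))\le c+\log|f_j(\zeta)/\zeta|\qquad(\zeta\in\D).
\end{equation}
Put $r_j=|f_j'(0)|$. By Koebe's theorems, $f_j(\D_{1/2})\supset\D_{r_j/8}$, and $|f_j(\zeta)/\zeta|\le4r_j$ on $\D_{1/2}$. So $B_j(r_j/8)\le c+\log(4r_j)$. By \eqref{eq:coercive}, $c$ is bounded below, and $r_j$ stays away from $0$ and $\infty$.

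A subsequence of $f_j$ therefore converges to a univalent $f$. By \eqref{eq:conf}, the $v_j$ are locally bounded above on $f(\D)$. This domain thus misses $\partial\Omega$ and lies in $\Omega$, and \eqref{eq:conf} holds for $v$ and $f$. Taking $G=f(\D_s)$ gives $\cM_\Omega(v)\le c-\log s$. Let $s\to1$.
\end{proof}

The next lemma gives lower bounds for $\cM_\Omega$.

\begin{lemma}\label{lem:two}
Let $\Phi$ be subharmonic on $\Omega\setminus\{0\}$, and let $0\in G_0\Subset\Omega$ be open. Let $\Gamma\subset\Omega\setminus\{0\}$ be a segment with endpoints $p\in G_0$ and $q\notin\overline{G_0}$, and assume that $\Phi(p)$ and $\Phi(q)$ exceed $\max_{\partial G_0}\Phi$. Then $\max_{\partial G}\Phi\ge\inf_\Gamma\Phi$ for every open $G$ with $0\in G\Subset\Omega$.
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ misses $\partial G$. If $\Gamma\subset G$, the maximum principle fails at $q$ in $G\setminus\overline{G_0}$. If not, it fails at $p$ in $G_0\setminus\overline G$.
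\end{proof}

For $V$ subharmonic on $\Omega\ni0$ and $\xi\ne0$, define
\[ F_{V,\Omega}(\xi):=\inf_{0\in G\Subset\Omega}\ \max_{\omega\in\partial G}\{V(\omega)+\psi(\omega/\xi)\}=\cM_\Omega\big(V+\Re(\omega/\xi)\big)-1+\log|\xi|. \]
Let $\Omega^*:=\{\xi:\xi S\subset\Omega\}$, which is a domain containing $0$.

\begin{proposition}\label{prop:key}
Let $k_j\to\infty$, $m_j\in\cP$ and $k_jW_{m_j}\to(V,\Omega)$.
\begin{enumerate}[(1)]
\item If $c>0$ and $cV$ has Riesz mass less than $1$ at $0$, then $m_j^{[ck_j]}$ converges weakly on $\Ch$ to a measure $\eta_c$. Up to a constant, $W_{\eta_c}=F_{cV,\Omega}$ almost everywhere.
\item As $c\to0$, we have $c^{-1}F_{cV,\Omega}\to V$ in $\Ll(\Omega^*)$.
\item As $c\to0$, we have $\eta_c(\{\infty\})\to0$. If $\Omega=\C$ and $V$ is not affine, then $\eta_c$ is non-degenerate for all small $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
To prove (1), we may take $c=1$. By \eqref{eq:shift}, $k_jW_{m_j-z/k_j}\to(V+\Re(z\omega),\Omega)$, with constants $L_j$ independent of $z$. When $\Omega=\C$, at most one of the functions $V+\Re(z\omega)$ is bounded above by $O(\log|\omega|)$ at infinity, since two such bounds would force the circular means of $V$ to tend to $-\infty$. So \eqref{eq:flowM} and Lemma \ref{lem:cont} give, for all $z$ but at most one,
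\[ U_{m_j^{[k_j]}}(z)-L_j\longrightarrow\cM_\Omega\big(V+\Re(z\omega)\big)-1. \]
Taking a small disk for $G$ shows that the left side is locally bounded above. Hence the convergence holds in $\Ll$, and (1) follows.

To prove (2), fix $\xi\in\Omega^*\setminus\{0\}$. For small $\delta$, the set $G=\xi\{y\in\D:\dist(y,S)<\delta\}$ is relatively compact in $\Omega$. On its boundary $\psi(\omega/\xi)\le0$, with equality only at $\omega=\xi$. So the functions $c^{-1}F_{cV,\Omega}$ are locally bounded above on $\Omega^*$, and by upper semicontinuity $\limsup_{c\to0}c^{-1}F_{cV,\Omega}(\xi)\le V(\xi)$.

For the lower bound, recall that $V\in W^{1,1}_{\mathrm{loc}}$. On almost every ray from $0$, it agrees almost everywhere with a continuous function, and by upper semicontinuity it is everywhere at least that function. So for almost every $\xi$,
\[ \liminf_{s\to1}V(s\xi)\ge V(\xi)>-\infty. \]
For such $\xi$, take $\Phi=V+c^{-1}\psi(\omega/\xi)$, $G_0=\xi\operatorname{int}S$ and $\Gamma=[1-\eps,1+\eps]\xi$, with $\eps$ small. On $\partial G_0$ we have $\Phi=V$, while $\Phi\to+\infty$ at both endpoints of $\Gamma$ as $c\to0$. Lemma \ref{lem:two} gives $c^{-1}F_{cV,\Omega}(\xi)\ge\inf_\Gamma V$ for small $c$. Letting $\eps\to0$ proves convergence almost everywhere. By (1) the functions agree almost everywhere with subharmonic ones, so they converge in $\Ll$.

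Finally, (2) shows that the Riesz mass of $W_{\eta_c}$ near $0$ is $O(c)$. This and Lemma \ref{lem:affine} give (3).
\end{proof}

\begin{lemma}\label{lem:szego}
Let $K$ be a Szeg\H{o} set. Let $\Omega\supset\Omega_K$ be a domain that omits $1/a$ for every extreme point $a$, and let $V$ be subharmonic on $\Omega$ with $V=0$ on $\Omega_K$. Then $F_{V,\Omega}(1/z)=U_K(z)-\log|z|$ for all $z\ne0$.
\end{lemma}
\begin{proof}
Let $\lambda_0=U_K(z)-\log|z|$. This is $0$ if $z\notin K$, and is otherwise the maximum of $\psi(y)$ over the nonzero $y\in S$ with $z/y\in K$. For $\lambda>\lambda_0$, the open set $G=\{y/z:y\in S,\ \psi(y)>\lambda\}$ contains $0$ and has closure in $\Omega_K$. On its boundary $V(\omega)+\psi(z\omega)=\lambda$. So $F_{V,\Omega}(1/z)\le\lambda_0$.

If $z\notin K$, then $z^{-1}S\subset\Omega_K$. Lemma \ref{lem:two}, with $G_0=z^{-1}\operatorname{int}S$ and a short radial segment through $1/z$, gives $F_{V,\Omega}(1/z)\ge0$.

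If $z\in K$, then by \eqref{eq:super} there is an extreme $a$ with $z\in aS$ and $\psi(z/a)=\lambda_0$. Since $1/a\notin\Omega$, the boundary of every admissible $G$ contains a point $s/a$ with $0<s<1$. As $a$ is extreme, $a/s\notin K$, so $V(s/a)=0$. By \eqref{eq:super} again, $\psi(sz/a)\ge\psi(z/a)=\lambda_0$.
\end{proof}

The last ingredient is a normalization that always produces a nontrivial limit.

\begin{lemma}\label{lem:norm}
Let $\mu\in\cP$ be non-degenerate and let $k_j\to\infty$. Along a subsequence, there are affine images $m_j$ of $\mu$ with $k_jW_{m_j}\to(V,\Omega)$, where either $\Omega\ne\C$ or $V$ is not affine.
\end{lemma}
\begin{proof}
The functional $\Theta(\eta)=\inf_{L\in\R}\|W_\eta-L\|_{L^1(\D)}$ is weakly continuous on the probability measures on $\Ch$. So
\[ \theta(R)=\min_{b\in\Ch}\Theta\big((\mu-b)/R\big) \]
is continuous on $(0,\infty)$, where $b=\infty$ corresponds to $\delta_\infty$. It tends to $0$ as $R\to\infty$. As $R\to0$, every limit point of $(\mu-b)/R$ has an atom at $\infty$, because $\mu$ is non-degenerate. Hence $\liminf_{R\to0}\theta(R)>0$.

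For large $j$, choose $R_j$ with $\theta(R_j)=1/k_j$. Let $m_j=(\mu-b_j)/R_j$ attain the minimum; here $b_j\neq\infty$, since $\Theta(\delta_\infty)>0$. Then $k_jW_{m_j}$ is bounded in $L^1(\D)$ modulo constants, so a subsequence converges to some $(V,\Omega)$. If $\Omega=\C$ and $V=L+\Re(b\omega)$, then $k_j\Theta(m_j+b/k_j)\to0$ by \eqref{eq:shift}. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the laws $\nu_V$.} Let $V\in\cV$. We first find $\mu$ and $\mu_k$ with $kW_{\mu_k}\to V$. By \eqref{eq:shift}, we may assume $V$ has the form \eqref{eq:normal}. For small $\eps>0$, the function equal to $\max(\eps V,\log|\omega|)$ on $\D_2$ and to $\log|\omega|$ elsewhere is subharmonic. It is $W_\mu$ for some $\mu\in\cP$, and it equals $\eps V$ near $0$. Define $s$ by $e^{-s}=k\eps$. If $\gamma\ne1$, then $\mu_k=e^{\gamma s}\mu$ has $kW_{\mu_k}=V$ on any given disk for large $k$. If $\gamma=1$, there is an extra term $s\Re(b\omega)$. By \eqref{eq:Waff}, translating $\mu_k$ by $sb/k$ removes it, up to an error $o(1)+O(s^2/k)$.

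Now Proposition \ref{prop:key} applies, with $\Omega=\C$, for every $c>0$. The restriction of $\eta_c$ to $\C$ is $\nu_{cV}$. By \eqref{eq:hom} and \eqref{eq:nuaff},
\begin{equation}\label{eq:selfsim}
\nu_{cV}=c^\gamma\nu_V+\beta_c
\end{equation}
for some $\beta_c\in\C$. By Proposition \ref{prop:key}(3), $\nu_V$ is therefore a non-degenerate probability measure on $\C$. Proposition \ref{prop:key}(1) shows that (I) is sufficient. By Proposition \ref{prop:key}(2),
\begin{equation}\label{eq:recover}
c^{-1}W_{\nu_{cV}}\to V\quad\text{modulo constants as }c\to0.
\end{equation}

\emph{Step 2: the laws $\nu_K$.} Assume (II), and take $b=0$ without loss of generality. Every sequence of values of $k$ has a subsequence along which $kW_{\mu_k}\to(V,\Omega)$, with $(V,\Omega)$ as in Lemma \ref{lem:szego}. By that lemma and Proposition \ref{prop:key}(1), $\mu_k^{[k]}\to\nu_K$. Condition (II) holds for $\mu_k=\nu_K$, because $W_{\nu_K}$ vanishes on $\Omega_K$ and is positive at $1/z$ for nonzero $z\in\operatorname{int}K$. Note that the sufficiency of (I) and (II) also holds along sequences.

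\emph{Step 3: the laws are different.} The law $\nu_K+b$ determines its mean $b$, and then $K$. Suppose it equals $\nu_V$. By \eqref{eq:selfsim}, $\nu_{cV}=c^\gamma\nu_K+\beta_c'$, and $\beta'_c\to0$ by \eqref{eq:recover}. On any given disk, $W_{\nu_{cV}}$ then equals $\log|1-\beta_c'\omega|$ for small $c$. By \eqref{eq:recover} and Lemma \ref{lem:affine}, $V$ is affine, which is a contradiction.

Next suppose $\nu_V=\nu_{V'}$. By \eqref{eq:selfsim}, \eqref{eq:recover} and Lemma \ref{lem:Vtypes}, $V'(\omega)-V(\alpha\omega)$ is affine for some $\alpha$. So $V$ and $V'$ satisfy \eqref{eq:hom} with the same $\gamma$, and $\nu_{cV'}$ is a translate of $\nu_{cV}$. Applying Lemma \ref{lem:Vtypes} again, now with $\alpha_j=1$, shows that $V'-V$ is affine. By \eqref{eq:nuaff} it is constant.

\emph{Step 4: necessity.} Suppose $\mu_k^{[k]}\to\nu$. Then $\mu$ is non-degenerate. Given $k_j\to\infty$, take a subsequence, $m_j$ and $(V,\Omega)$ from Lemma \ref{lem:norm}, and take $\eta_c$ from Proposition \ref{prop:key}. Each $m_j^{[ck_j]}$ is an affine image of $\mu_{ck_j}^{[ck_j]}$, and the latter tends to $\nu$. So Lemma \ref{lem:types} and Proposition \ref{prop:key}(3) give
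\begin{equation}\label{eq:image}
\text{if $c$ is small and $\eta_c$ is non-degenerate, then $\eta_c$ is an affine image of $\nu$.}
\end{equation}

\emph{Case 1: $\Omega=\C$.} We claim that $V\in\cV$. Since $V$ is not affine, \eqref{eq:image} applies to all small $c$. In particular $\eta_c(\{\infty\})=0$. Taking $G=\D_{|\xi|}$ gives $F_{cV,\C}(\xi)\le cB_V(|\xi|)$. So a Riesz mass of $V$ at $0$ would produce one for $W_{\eta_c}$, and hence $V$ has none.

Fix $\lambda>0$. The measures $\eta_c$ and $\eta_{\lambda c}$ are affine images of each other. Modulo constants, $c^{-1}W_{\eta_c}\to V$ and $c^{-1}W_{\eta_{\lambda c}}\to\lambda V$. By Lemma \ref{lem:Vtypes}, $V(\alpha\omega)-\lambda V(\omega)$ is affine for some $\alpha\ne0$. The pairs $(\alpha,\lambda)$ with this property form a closed subgroup of $(\C\setminus\{0\})\times(0,\infty)$, which projects onto the second factor. This Lie group has countably many components, so it contains a one-parameter subgroup $(e^{\gamma s},e^s)$. This is \eqref{eq:hom}.

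It remains to see that $\Re\gamma>0$. Otherwise, by \eqref{eq:zoom}, $V(e^{\gamma s}\omega)$ stays bounded in $\Ll$ modulo constants as $s\to+\infty$. But on a large disk, its $L^1$ distance from the affine functions is a positive multiple of $e^s$. This proves the claim, so $m_j$ satisfies (I).

\emph{Case 2: $\Omega\ne\C$.} The set $K=\{y/p:p\in\partial\Omega,\ y\in S\}$ is a Szeg\H{o} set with $\Omega_K=\Omega^*$. Each of its extreme points is $1/p$ for some $p\in\partial\Omega$. We claim that $V$ is affine on $\Omega_K$.

Let $c_i\to0$. Choose $j_i$ growing so fast that $c_ik_{j_i}\to\infty$, that $c_ik_{j_i}W_{m_{j_i}}\to(0,\Omega)$, and that the distance from $m_{j_i}^{[c_ik_{j_i}]}$ to $\eta_{c_i}$ tends to $0$. Proposition \ref{prop:key}(1) and Lemma \ref{lem:szego} then give $\eta_{c_i}\to\nu_K$. So $\eta_{c_i}$ is eventually non-degenerate. By \eqref{eq:image} and Lemma \ref{lem:types}, $\nu_K$ is an affine image of $\nu$, and hence $\eta_{c_i}=\alpha_i\nu_K+\beta_i$.

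Along a subsequence, these affine maps converge to one that preserves $\nu_K$. Composing with its inverse, we may assume $\alpha_i\to1$ and $\beta_i\to0$. On each compact subset of $\Omega_K$, we then have $W_{\eta_{c_i}}=\log|1-\beta_i\omega|$ for large $i$. Proposition \ref{prop:key}(2) and Lemma \ref{lem:affine} prove the claim. By \eqref{eq:shift}, after a translation $m_j$ satisfies (II) with $b=0$.

In both cases, Step 1 or 2 shows that $m_j^{[k_j]}$ has a non-degenerate limit. Write $\mu_{k_j}=\alpha_jm_j+\beta_j$. By Lemma \ref{lem:types}, along a further subsequence $\alpha_j\to\alpha\ne0$ and $k_j\beta_j\to\beta$. By \eqref{eq:shift}, $\mu_{k_j}$ satisfies (I) with $V(\alpha\omega)-\Re(\beta\omega)$, or (II) with $\alpha K$ and $b=\beta$. By Step 3, these data are determined by $\nu$, and do not depend on the sequence $k_j$. So the same condition holds as $k\to\infty$. For the constants, one can take the means over a small disk about $0$.
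\end{proof}

\section{Consequences of the theory and examples}\label{sec:ex}

We say that $\mu$ is \textbf{attracted} to $\nu$ if affine images of $\mu^{[k]}$ converge to $\nu$. By Lemma \ref{lem:types}, a non-degenerate $\nu$ is unique up to affine maps. Let $E_p(y)=(1-y)\exp(y+\dots+y^p/p)$ be the Weierstrass factor. For $p\ge1$ and each $R$,
\begin{equation}\label{eq:Ep}
\big\|\log|E_p(x\,\cdot)|\big\|_{L^1(\D_R)}\le C\min(|x|^p,|x|^{p+1}).
\end{equation}
For $p=0$ the bound is $C\log(1+|x|)$.

\subsection{Finite moments: the semicircle and the stars}
The law $\sigma_m$ is known from the zeros of Gould--Hopper polynomials; see \cite{JKM}.

\begin{corollary}\label{cor:star}
Let $m\ge2$ and $\int|x|^m\,d\mu<\infty$. If $M_1=\dots=M_{m-1}=0$ and $M_m\ne0$, then $(kM_m)^{-1/m}\mu^{[k]}\to\sigma_m$.
\end{corollary}
\begin{proof}
Let $a_k=(kM_m)^{1/m}$ and $V=-\Re\omega^m/m$. Then
\[ kW_{\mu/a_k}(\omega)=V(\omega)+k\int\log|E_m(x\omega/a_k)|\,d\mu(x). \]
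The last term tends to $0$ in $\Ll$, by \eqref{eq:Ep} and dominated convergence. So the limit is $\nu_V$, and it remains to identify this law.

Let $U$ be the subharmonic function equal almost everywhere to $\cM(V+\Re(z\omega))-1$. The latter is upper semicontinuous in $z$, so it dominates $U$ everywhere. We have $F_{cV,\C}(\xi)=F_{V,\C}(c^{1/m}\xi)$. Proposition \ref{prop:key}(2) therefore shows that $U(1/\xi)+\log|\xi|$ takes the value $0$ at $\xi=0$.

The Cauchy transform $g$ of $\sigma_m$ satisfies $1/g+g^{m-1}=z$, by the equation for the Fuss--Catalan generating function. Integrating gives
\[ U_{\sigma_m}(z)=V(g)+\Re(zg)-\log|g|-1, \]
which is continuous on $\C$. At an interior point $z>0$ of the positive arm of the star, the boundary values of $g$ are the solutions $re^{\pm i\theta}$ with
\[ 0<\theta<\frac\pi m,\qquad r^m=\frac{\sin\theta}{\sin(m-1)\theta},\qquad zr\sin\theta=r^m\sin m\theta. \]
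On the circle $\omega=re^{i\phi}$, we have $V+\Re(z\omega)=zr\cos\phi-r^m\cos(m\phi)/m$. For $\pi/m\le|\phi|\le\pi$, this is at most its value at $\pi/m$. On $[0,\pi/m]$ it is largest at $\theta$, because $\sin m\phi/\sin\phi$ is decreasing there. Taking $G=\D_r$ gives $U(z)\le U_{\sigma_m}(z)$.

By symmetry, this holds on the whole star apart from finitely many points. The difference $U-U_{\sigma_m}$ is bounded above, is subharmonic on the connected complement of the star in $\Ch$, and vanishes at $\infty$. By the maximum principle it vanishes identically there, so $\nu_V=\sigma_m$.
\end{proof}

\subsection{Vanishing moments: Szeg\H{o} envelopes}

\begin{corollary}\label{cor:szego}
Let $\mu\ne\delta_0$ be compactly supported, with $M_j=0$ for all $j\ge1$. Then $\mu^{[k]}\to\nu_K$, where $K=(\supp\mu)\cdot S$.
\end{corollary}
\begin{proof}
The function $W_\mu$ is harmonic on the domain $\Omega_K$ and vanishes near $0$, so it vanishes on $\Omega_K$. If $a$ is extreme, then $a\in\supp\mu$ and $1/a\in\overline{\Omega_K}$. If $W_\mu$ were nonpositive near $1/a$, it would vanish there by the maximum principle, contradicting $a\in\supp\mu$. So $kW_\mu$ explodes at $1/a$, and (II) holds.
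\end{proof}

This applies, for example, to the harmonic measure at $0$ of any bounded domain containing $0$. The simplest limit is Szeg\H{o}'s law itself, for which $K=S$.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The measure $\mu$ is regular. Combine Theorem \ref{thm:poly}(2) with Corollaries \ref{cor:star} and \ref{cor:szego}, and recall that $u_{ay}\le u_a$ for $y\in S\setminus\{0\}$.
\end{proof}

\subsection{Heavy tails}
For non-integer order, condition (I) can be written in terms of tails and moments. Unlike on the real line, every order $\rho>0$ is possible, because complex moments can cancel. For $V\in\cV$, let $\Lambda_V$ be the image of its Riesz measure under $\omega\mapsto1/\omega$.

\begin{corollary}
Let $V\in\cV$ have order $\rho\notin\mathbb Z$. Then $\mu\in\cP$ is attracted to $\nu_V$ if and only if both of the following hold.
\begin{enumerate}[(1)]
\item For some $a_k\in\C\setminus\{0\}$, the law of $X/a_k$, where $X$ has law $\mu$, multiplied by the total mass $k$, converges vaguely to $\Lambda_V$ on $\Ch\setminus\{0\}$.
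\item $\int(x-M_1)^j\,d\mu(x)=0$ for all integers $2\le j<\rho$.
\end{enumerate}
\end{corollary}
\begin{proof}
A harmonic function satisfying \eqref{eq:hom} is affine unless $1/\gamma$ is an integer. So $V$ is not harmonic, and $\Lambda_V(|x|>r)=Cr^{-\rho}$ with $C>0$. Condition (1) therefore implies that $|a_k|\to\infty$ and that $\mu(|x|>r)$ is regularly varying of index $-\rho$ \cite[Theorem 1.10.3]{BGT}. In particular, the moments in (2) exist.

Suppose $\mu$ is attracted to $\nu_V$, with $\mu_k=(\mu-b_k)/a_k$. Taking Laplacians in (I) gives (1) for $\mu-b_k$. Since $\mu_k\to\delta_0$, we have $|a_k|\to\infty$ and $b_k/a_k\to0$, so $b_k$ can be dropped. If (2) failed, Corollary \ref{cor:star} would attract $\mu$ to some $\sigma_m$. But the affine images of $\sigma_m$ correspond to harmonic $V$.

Conversely, assume (1) and (2). Center $\mu$ if $\rho>1$, and let $p=\lfloor\rho\rfloor$. By \eqref{eq:Ep} and Karamata's theorem \cite[Section 1.6]{BGT},
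\[ kW_{\mu/a_k}(\omega)=k\int\log|E_p(x\omega/a_k)|\,d\mu(x)\longrightarrow\int\log|E_p(x\omega)|\,d\Lambda_V(x). \]
The limit differs from $V$ by a harmonic function satisfying \eqref{eq:hom}, hence by an affine function. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Free stable laws and $R$-diagonal elements}
For fixed $k$, the map $\mu\mapsto\mu^{[k]}$ is weakly continuous on $\cP$. This follows from \eqref{eq:flowM} and Lemma \ref{lem:cont}, as in Proposition \ref{prop:key}(1). By Theorem \ref{thm:poly}(1) and \cite{HK}, $\mu^{[k]}=\mu^{\boxplus k}$ for regular, compactly supported $\mu$ on $\R$. By continuity, this holds for all $\mu\in\cP$ carried by $\R$. So the non-degenerate free stable laws appear in Theorem \ref{thm:main}. They belong to the first family: $\nu_K$ is never carried by a line, since $U_K-\log|z|$ would then vanish on both sides of it.

In the same way, \cite{OR} identifies $\mu^{[k]}$, for rotationally invariant $\mu$, with the radial flow of \cite{HK,COR} at time $1-1/k$, dilated by $k$. By the uniqueness in Theorem \ref{thm:main}, the rotationally invariant limit laws are, up to dilation, those given by $V=|\omega|^\rho/\rho$ and by $K=\overline\D$. In the first case, comparing circles with the ray $z\omega>0$ gives
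\[ \cM\big(V+\Re(z\omega)\big)=\min_{r>0}\{r^\rho/\rho+|z|r-\log r\}. \]
The radial quantile function of $\nu_V$ is thus $x(1-x)^{-1/\rho}$. In the second case $U_K=|z|-1$ on $\overline\D$, and the quantile function is $x$. These are the laws $\mu_\alpha$ of \cite{COR}, with $1/\rho=2/\alpha-1$ and with $\alpha=2$ respectively. It is shown there that they are the images, under squaring of the radius, of the stable Brown measures of K\"osters and Tikhomirov \cite{KT}. So no other rotationally invariant limit exists, even when $\mu$ has no symmetry.

For a non-radial example, let $A$ be a compact convex set with more than one point, and let $V(\omega)=\max_{a\in A}\Re(-a\omega)$. Minimizing along each ray shows that $\nu_V$ has potential $\log\max_{a\in A}|z-a|$. The segment $A=[-i,i]$ gives the Cauchy law, and the unit disk gives the law $\mu_1$ of \cite{COR}.

\begin{remark}
If $\nu\in\cP$ is non-degenerate and every $\nu^{[k]}$ is an affine image of $\nu$, then $\nu$ is attracted to itself and so appears in Theorem \ref{thm:main}. We do not claim conversely that each limit law is exactly invariant in this sense. We also neither prove nor use the identity $(\mu^{[k]})^{[l]}=\mu^{[kl]}$. Theorem \ref{thm:main} holds for all $\mu\in\cP$, but we transfer it to polynomials only for regular $\mu$ and $d_n/\eps_n\to\infty$.
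\end{remark}

\appendix
\section{The flow and random polynomials}\label{sec:app}

Let $\mu$ be regular. Give the polynomials of degree at most $n$ the norm $\|P\|=\sup_\C|P|e^{-nU_\mu}$. For $1\le d<n$, put $\ell_z(P)=P^{(n-d)}(z)/(n-d)!$. Constants in this appendix depend only on $\mu$.

\begin{lemma}\label{lem:dual}
With $k=n/d$, we have $\log\|\ell_z\|=d\,\cM(kW_{\mu-z})+O(\log(n+|z|))$.
\end{lemma}
\begin{proof}
Let $W=W_{\mu-z}$ and $Q(\omega)=\omega^nP(z+1/\omega)$. Then $\|P\|=\sup|Q|e^{-nW}$, and $\ell_z(P)$ is the coefficient of $\omega^d$ in $Q$. Put $\Phi=nW-d\log|\omega|$ and $M=d\,\cM(kW)=\inf_G\max_{\partial G}\Phi$. The letter $N$ stands for quantities of the form $(n+|z|)^C$.

By H\"older continuity, there is such a quantity $N_0$ for which $nW$ oscillates by at most $1$ on $\{|\omega|\le1/N_0\}$, and $nW-n\log|\omega|$ does so on $\{|\omega|\ge N_0\}$. Comparing with the circles $|\omega|=N_0^{\pm1}$ shows that $\Phi\ge M+2$ outside the annulus $\mathcal A=\{|\log|\omega||\le3+\log N_0\}$. Fix a square grid of mesh $h=1/N$, so fine that $\Phi$ and $nW$ oscillate by at most $1/10$ on disks of radius $10h$ centered in $\mathcal A$.

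For the upper bound, choose $G$ with $\Phi<M+1$ on $\partial G$. The union of the grid squares meeting $G$ is bounded by a cycle of length at most $N$, on which $\Phi<M+2$. Cauchy's formula gives $|\ell_z(P)|\le Ne^M\|P\|$.

For the lower bound, let $Y$ be the union of the grid squares meeting $\{\Phi\le M-1\}$. Since $\Phi<M$ on $Y$, no closed curve in $Y$ winds around $0$. So $\log\omega$ has a continuous branch on $Y$. As $Y$ has at most $N$ squares, this branch can be taken to be bounded by $N$. Take a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le N$, equal to $1$ on $\{\Phi\le M-3\}$ and supported in $\{\Phi<M-2\}$. Then $f=\chi\,\omega^d\log\omega$ satisfies $|\bar\partial f|\le Ne^{nW-M}$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho1} gives $v$ with $\bar\partial v=\bar\partial f$ and
\[ \int_\C|v|^2e^{-2nW}(1+|\omega|^2)^{-2}\le\int_\C|\bar\partial f|^2e^{-2nW}\le Ne^{-2M}. \]
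The entire function $R=v-f$ is therefore a polynomial of degree at most $n$. Put $Q=\omega^d+\omega R'-dR$. Its coefficient of $\omega^d$ is $1$, so it suffices to show that $|Q|\le Ne^{nW-M}$.

Let $\omega_0\in\mathcal A$. If $\Phi(\omega_0)<M-4$, then on the disk of radius $h$ about $\omega_0$ the function $v$ is holomorphic and $Q=\omega v'-dv$. The bound at $\omega_0$ follows from Cauchy's estimates. Otherwise $|\omega^d|$ and $|f|$ are at most $Ne^{nW-M}$ on that disk, and we apply Cauchy's estimates to $R$. The maximum principle extends the bound from $\mathcal A$ to $\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Let $F(z)$ be the right side of \eqref{eq:flow}. By Jensen's formula and Liouville's theorem, it suffices to show that $F$ is subharmonic and that $F(1/\xi)+\log|\xi|$ extends subharmonically to $\xi=0$ with value $0$.

First let $\mu$ be regular. The function $z\mapsto\log\|\ell_z\|$ is subharmonic, so Lemma \ref{lem:dual} and \eqref{eq:flowM} show that $F$ is subharmonic for rational $k$. For $k$ and $z$ in compact sets, the nearly optimal contours in \eqref{eq:flowM} stay in a fixed annulus. So $F$ is jointly continuous in $(k,z)$, and is subharmonic for all $k$. Next,
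\begin{equation}\label{eq:sandwich}
k\min_{|\omega|\le k/|z|}W_\mu(\omega)\le F(z)-\log|z|\le k\max_{|\omega|=1/|z|}W_\mu(\omega).
\end{equation}
The upper bound comes from $D=\D_{|z|}$. For the lower bound, every $\partial D$ contains a point $sz$ with $s>1/k$, and $k\log s\ge(k-1)\log\frac{ks-1}{k-1}$ by concavity. Hence $F(z)-\log|z|\to0$ as $z\to\infty$. The same two bounds show that $\delta_0^{[k]}=\delta_0$.

For general $\mu$, extend $\varphi=U_\mu-\frac12\log(1+|w|^2)$ to $\Ch$ by $\varphi(\infty)=0$. Using the geodesic distance, put $\varphi_j(x)=\sup_y\{\varphi(y)-j\dist(x,y)\}$. These Lipschitz functions decrease to $\varphi$. Each is a supremum of rotated copies of $\varphi$ minus constants. Hence $\varphi_j+\frac12\log(1+|w|^2)=U_{m_j}+\varphi_j(\infty)$ for a regular measure $m_j$. Maxima over compact sets commute with decreasing limits of upper semicontinuous functions, so $F$ is the decreasing limit of $U_{m_j^{[k]}}+k\varphi_j(\infty)$. Likewise, $W_{m_j^{[k]}}+k\varphi_j(\infty)$ decreases on $\C$, and its value at $0$ tends to $0$. This gives both required properties.
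\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We first show that, uniformly in $z$ and $d$,
\begin{equation}\label{eq:generic}
\E\big|\log|\ell_z(P_n)|-\log\|\ell_z\|\big|=O(\eps_n).
\end{equation}
Let $\mathrm m$ be the spherical probability measure. The sub-mean inequality on spherical disks of radius $n^{-C}$ gives
\begin{equation}\label{eq:BM}
\|P\|^p\le n^C\int\big(|P|e^{-nU_\mu}\big)^p\,d\mathrm m\qquad(0<p\le2).
\end{equation}
In model (a), $\ell_z(P_n)$ is Gaussian. By \eqref{eq:BM} with $p=2$, its standard deviation is within a factor $n^C$ of $\|\ell_z\|$. This proves \eqref{eq:generic}.

In model (b), let $\lambda$ be any nonzero linear functional, and let $Y=\log|\lambda(P_n)|$. As a function of one root $X$, the quantity $\lambda(P_n)$ has the form $a+bX$, with $(a,b)\neq0$ almost surely. Now $|a+bX|/\sqrt{|a|^2+|b|^2}$ is the ratio of the chordal distances from $X$ to $-a/b$ and to $\infty$. By regularity, its logarithm has a bounded exponential moment, uniformly in $(a,b)$. So $Y$ is integrable, by induction on the roots. By Jensen's inequality, its martingale differences have bounded conditional exponential moments. Therefore
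\begin{equation}\label{eq:conc}
\E e^{p(Y-\E Y)}\le e^{Cnp^2}\qquad(|p|\le c).
\end{equation}
Take $p=c\sqrt{(\log n)/n}$. Applying \eqref{eq:conc} to point evaluations and using \eqref{eq:BM}, we get $\E\log\|P_n\|\le C\eps_n$. For $\lambda=\ell_z$, this gives $\E Y\le\log\|\ell_z\|+C\eps_n$.

For the reverse bound, take iid points $X_0,\dots,X_n$ and put $P^j(w)=\prod_{i\ne j}(w-X_i)$. By \eqref{eq:conc} and a union bound, with positive probability
\[ \log|\ell_z(P^j)|\le\E Y+C\eps_n\quad\text{and}\quad\log|P^j(X_j)|\ge nU_\mu(X_j)-C\eps_n \]
for all $j$. Lagrange's formula $P=\sum_jP(X_j)P^j/P^j(X_j)$ then gives $\|\ell_z\|\le(n+1)e^{\E Y+2C\eps_n}$. Together with \eqref{eq:conc}, this proves \eqref{eq:generic}.

Combining \eqref{eq:generic} with Lemma \ref{lem:dual} and \eqref{eq:flowM}, we find constants $C_{n,d}$ such that
\begin{equation}\label{eq:final}
\E\Big|\frac1d\log\big|P_n^{(n-d)}(z/k)\big|-U_{\mu^{[k]}}(z)-C_{n,d}\Big|=O\Big(\frac{\eps_n+\log(1+|z|)}d\Big).
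\end{equation}
Integrating against the Laplacian of a test function, and using continuity in $k$, proves (1).

For (2), the bound \eqref{eq:sandwich} gives $\int\log^+(r|x|)\,d\mu^{[k]}\le Ckr^{\delta}$ for $r\le1$ and some $\delta>0$. So all but $o(1)$ of the mass of $\mu^{[k_n]}$ lies in a disk of radius $n^C$. Since $\nu$ is non-degenerate, both $1/\alpha_n$ and $\beta_n/\alpha_n$ are $O(n^C)$. Thus \eqref{eq:final} tends to $0$ uniformly for $\alpha_nz+\beta_n$ in compact sets, and (2) follows in the same way.
\end{proof}

\end{document}
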